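# CHARACTERIZING THE SYSTEMS OF THETA-HYPERPLANES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $C\subset\mathbb P^{g-1}$ be a smooth complex canonical curve of genus $g\ge3$. Call $C$ *theta-generic* if $h^0(L)\le1$ for all its theta-characteristics $L$. In that case exactly $N_g=2^{g-1}(2^g-1)$ hyperplanes cut twice a divisor on $C$; they are its *theta-hyperplanes*. Caporaso and Sernesi proved in [CS] that they determine a general curve. They also observed that these hyperplanes are the Gauss images of the 2-torsion points of the theta divisor, so that they make sense for a principally polarized abelian variety (ppav). They proposed to develop from this an odd analogue of the description of $\mathcal A_g$ by theta constants.

The description by theta constants has two halves. The constants determine the variety, and Riemann's quartic relations cut out the moduli space as an irreducible component (see [M1], [M3], and [FS] for a recent account). On the odd side, the first half has been much studied. Lehavi treated all plane quartics [L1], there are reconstruction formulas in low genus ([L2], [CL]), and Grushevsky and Salvati Manni recovered a general ppav from the gradients of its odd theta functions [GS].

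Our subject is the second half: *which configurations of $N_g$ hyperplanes are configurations of theta-hyperplanes?*

Label the hyperplanes by the odd characteristics $n\in(\mathbb Z/2)^{2g}$ and choose equations $l_n$ for them. We call this a *system*. For $\beta\ne0$, the pairs $\{n,n+\beta\}$ of odd characteristics are the *Steiner pairs* of $\beta$. They give two skew matrices $B_\beta(x)$ and $C_\beta(x,y)$, written down in 2.3, whose entries are universal linear combinations of the products $l_n(x)l_{n+\beta}(x)$ and of the minors $(l_n\wedge l_{n+\beta})(x,y)$, respectively. Consider the quartic relations
$$B_\beta(x)\wedge B_\beta(y)=0,\qquad C_\beta(x,y)\wedge C_\beta(x,y)=0\qquad\text{for all }\beta\neq 0,\ x,\ y. \tag{Q}$$
They involve the $l_n$ alone. We prove (Theorem 6.1.1)

**Main Theorem.** *Let $g\ge6$. Every nondegenerate system satisfying (Q) is the system of theta-hyperplanes of a ppav. Conversely, the gradients of the odd theta functions of any ppav satisfy (Q), and they form a nondegenerate system for a general ppav and for the Jacobian of a general curve.*

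Nondegeneracy consists of two explicit rank conditions, given in 2.3. The abelian variety is obtained as an intersection of quadrics whose coefficients are the entries of the $B_\beta$.

These entries also define a linear condition on symmetric tensors, which we call *admissibility* (2.3). With it we can describe the configurations of all theta-generic curves, in every genus (Theorem 6.2.1). Here $\xi(x)=(l_n(x))_n$.

**Theorem.** *Let $g\ge3$. A set of $N_g$ distinct hyperplanes of $\mathbb P^{g-1}$, with no common point, is the set of theta-hyperplanes of a theta-generic canonical curve if and only if it underlies a system with the following two properties.*

(L) *There is a vector $\theta$ of non-zero numbers, indexed by the even characteristics, such that $\theta\otimes\xi(x)+\xi(x)\otimes\theta$ is admissible for all $x$.*

(J) *There are $x,y$ and a vector $Y$, indexed by all characteristics, such that $Y\otimes Y$ is admissible and $Y_n^2=l_n(x)l_n(y)\ne0$ for all odd $n$.*

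*Property (L) alone characterizes the configurations coming from theta-generic ppav's. For $g\ge6$ it holds for every nondegenerate solution of (Q).*

The difficulty is that at the start we have no abelian variety and no theta constants. The argument goes as follows. Section 2 shows that (Q) factors the matrices $B_\beta$ and $C_\beta$. In Section 3 we compare the ways of splitting four hyperplanes into two Steiner pairs, and this produces the even theta constants. In Section 4 the same comparison shows that these first-order data extend, without obstruction, to formal theta functions. Section 5 proves that the Zariski closure of the resulting germ is an abelian variety, and that its polarization is four times a principal one. Section 6 concludes.

The formalism of 2.1 is Mumford's [M1]. For actual theta gradients, the factorization of $B_\beta$ and its use to recover theta constants are due to [GS]. The last step, from abelian varieties to curves, applies a theorem of Grushevsky [G], which rests on Krichever's work [K].

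We do not decide whether (Q) suffices for $g\le5$ or for degenerate systems. Nor do we decide whether the theorem of [CS] holds for every curve.

**1.1. Notations and Conventions.** We work over $\mathbb C$, with $g\ge3$. Let $F=(\mathbb Z/2)^{2g}$, with elements $m=(\epsilon,\delta)$, parity $e(m)=(-1)^{\epsilon\cdot\delta}$ and symplectic form $\langle\ ,\ \rangle$. Thus
$$e(m+m')=e(m)e(m')(-1)^{\langle m,m'\rangle}.$$
The letters $a,b,c$ denote even characteristics, and $n,n'$ odd ones.

A *system* is a family $(l_n)$ of pairwise independent linear forms on a $g$-dimensional space $V$, spanning $V^*$. A ppav $(A,\Theta)$, with $\Theta$ symmetric, is *theta-generic* if $\Theta$ is smooth at all the 2-torsion points it contains. A system *belongs to* such a ppav if, for some identifications $T_0A=V$ and $A[2]=F$, the divisor $\Theta$ contains exactly the odd points of $F$ and has tangent hyperplane $l_n=0$ at $n$. For a Jacobian these are the theta-hyperplanes of the canonical curve in $\mathbb P(V)$.

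**1.2.** If $e$ is constant on an affine subspace of $F$, its direction is isotropic. Hence *an affine subspace of dimension $>g$ contains characteristics of both parities.* For $\beta\ne0$ there are $2^{g-2}(2^{g-1}-1)$ Steiner pairs. There are $2^{g-1}(2^{g-1}+1)$ even $a$ with $a+\beta$ even, and $4^{g-1}$ even $a$ with $a+\beta$ odd.

## 2. The quartic relations

**2.1. Brackets.** Let $W$ be the space of functions on $(\mathbb Z/4)^g$. We use on it the coordinates
$$Y_m=\sum_{k\equiv\epsilon\ (2)}i^{k\cdot\delta}\,Y(k),\qquad m=(\epsilon,\delta)\in\{0,1\}^{2g}.$$
The involution $(\iota Y)(k)=Y(-k)$ multiplies $Y_m$ by $e(m)$. Its eigenspaces are $W^\pm$.

For $\beta=(\beta',\beta'')\in F$, let $H_\beta$ be the space of functions $f$ on $\beta'+2\mathbb Z^g$ with $f(s+4t)=(-1)^{t\cdot\beta''}f(s)$. It has dimension $2^g$, and an involution $(\iota f)(s)=f(-s)$ with eigenspaces $H^\pm_\beta$. Define $[Y,Y']_\beta\in H_\beta\otimes H_\beta$ by
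$$[Y,Y']_\beta(s,d)=\sum_{t\in\{0,1\}^g}(-1)^{t\cdot\beta''}\,Y\Big(\frac{s+d}2+2t\Big)\,Y'\Big(\frac{s-d}2+2t\Big).$$
By Fourier inversion in $t$, the brackets identify
$$W\otimes W=\bigoplus_\beta H_\beta\otimes H_\beta .$$
The summand $\beta$ corresponds to the coordinates $(m,m')$ with $m+m'=\beta$. The following rules are read off from the formula.

- Exchanging the two factors of $W\otimes W$ acts on $H_\beta\otimes H_\beta$ as $1\otimes\iota$.
- The map $1\otimes\iota$ of $W\otimes W$ acts as transposition.
- The map $\iota\otimes\iota$ acts as $\iota\otimes\iota$.

Write $(f,f')_{mm'}$ for the $(m,m')$-coordinate of $f\otimes f'\in H_\beta\otimes H_\beta$. Then
$$(f',f)_{mm'}=e(m')(f,f')_{mm'},\qquad (f,\iota f')_{mm'}=(f,f')_{m'm}.\tag{1}$$
For eigenvectors $f,f'$ of $\iota$, this coordinate vanishes unless the product of their eigenvalues is $e(m)e(m')$. We put $f\wedge f'=\frac12(f\otimes f'-f'\otimes f)$.

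For a period matrix $\tau$, let
$$Y(z)(k)=\sum_{\nu\equiv k\ (4)}\exp\pi i\big(\tfrac14\nu^t\tau\nu+\nu\cdot z\big).$$
Its coordinates $Y_m(z)$ are the theta functions with characteristics. Passing from $\nu,\nu'$ to $\nu\pm\nu'$ gives the addition formula
$$[Y(p+q),Y(p-q)]_\beta=\kappa_\beta(p)\otimes\kappa_\beta(q),\qquad Y(-z)=\iota Y(z),\quad\kappa_\beta(-z)=\iota\kappa_\beta(z),\tag{A}$$
where
$$\kappa_\beta(z)(s)=\sum_{t\in\mathbb Z^g}(-1)^{t\cdot\beta''}\exp\pi i\big(\tfrac18(s+4t)^t\tau(s+4t)+(s+4t)\cdot z\big).$$

**2.2. A reflection.** Let $\mathcal B\subset W^{\otimes4}$ be the subspace given by the coordinates with $m_1+m_2+m_3+m_4=0$. It is stable under the symmetric group $S_4$, and $\mathcal B=\bigoplus_\beta H_\beta^{\otimes4}$. The projection of $Y_1\otimes\dots\otimes Y_4$ to $\mathcal B$ is
$$\{Y_1,Y_2,Y_3,Y_4\}=\sum_\beta[Y_1,Y_2]_\beta\otimes[Y_3,Y_4]_\beta .$$
Define an involution $h$ of $\mathcal B$ by
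$$h(f_1\otimes f_2\otimes f_3\otimes f_4)=\iota f_3\otimes f_2\otimes\iota f_1\otimes f_4 .$$

**Lemma 2.2.1.** *The involution $h$ commutes with $S_4$.*

*Proof.* Regard elements of $\mathcal B$ as functions of four vectors $s,d,s',d'\in\mathbb Z^g$, all congruent mod 2. This is faithful, because different $\beta$ give different supports or different multipliers under $s\mapsto s+4t$. Put $s=k_1+k_2$, $d=k_1-k_2$, $s'=k_3+k_4$, $d'=k_3-k_4$. Summing over $\beta''$ shows that $\{Y_1,\dots,Y_4\}$ is the function $2^g\sum_t\prod_iY_i(k_i+2t)$. So $S_4$ acts by permuting the $k_i$. The map $h$ is induced by $k_i\mapsto k_i-\frac12\sum_jk_j$. ∎

**2.3. The matrices $B$ and $C$.** View a system as a linear map $\xi:V\to W^-$, with $\xi(x)_n=l_n(x)$. Set
$$B_\beta(x)=[\xi(x),\xi(x)]_\beta\in\Lambda^2H^+_\beta,\qquad C_\beta(x,y)=[\xi(y),\xi(x)]_\beta-[\xi(x),\xi(y)]_\beta\in\Lambda^2H^-_\beta .$$
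The relations (Q) are equalities in $\Lambda^4H_\beta$.

**Definition.** A symmetric tensor in $W\otimes W$ is *admissible* if, for every $\beta\in F$, its $\beta$-component lies in $H_\beta\otimes U_\beta$, where
$$U_\beta=\{u\in H_\beta:\ u\wedge B_\beta(x)=0\ \text{ for all }x\}.$$

The quadrics $l_nl_{n+\beta}$ are not all proportional, so neither are the $B_\beta(x)$. Hence $\dim U_\beta\le1$, and $U_\beta\subset H_\beta^+$.

Suppose that $Y=\theta+\xi+\cdots$ and $\kappa_\beta=u_\beta+w_\beta+v_\beta+\cdots$ are expansions by degree of a solution of (A). The odd-odd coordinates of (A) in degree 2 give
$$B_\beta(x)=v_\beta(x)\wedge u_\beta,\qquad C_\beta(x,y)=w_\beta(x)\wedge w_\beta(y).\tag2$$
In particular, theta gradients satisfy (Q). For the converse we assume

(N1) $C_\beta(x,y)\wedge C_\beta(z,t)\ne0$ whenever $\beta\ne0$ and $x,y,z,t$ are independent.

**Lemma 2.3.1.** *Let $g\ge6$, and let a system satisfy (Q) and (N1). For every $\beta\ne0$ there are $0\ne u_\beta\in H^+_\beta$, a quadratic map $v_\beta:V\to H^+_\beta$, and an injective linear map $w_\beta:V\to H^-_\beta$ satisfying (2). The map $w_\beta$ is unique up to sign.*

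*Proof.* We use the classical fact that a linear space of decomposable bivectors of dimension at least 4 has a common factor. Drop $\beta$ from the notation.

For $x\ne0$ the space $C(x,V)$ has dimension $g-1$, so it has a common factor $f_x$. By (N1), $f_x$ and $f_z$ are independent when $x$ and $z$ are. For a basis $(x_i)$ of $V$ we therefore have $C(x_i,x_j)=c_{ij}f_{x_i}\wedge f_{x_j}$ with $c_{ij}=c_{ji}\ne0$. Polarizing (Q) shows that $C(x,y)\wedge C(z,t)$ is alternating in its four arguments. Hence $c_{ij}c_{kl}=c_{ik}c_{jl}$ for distinct indices, which gives $c_{ij}=c_ic_j$ for suitable $c_i$. Put $w(x_i)=c_if_{x_i}$. Then $C=\Lambda^2w$, so $w$ is injective and unique up to sign.

By (Q), the span of the $B(x)$ consists of decomposable bivectors. Its dimension is that of the span of the quadrics $l_nl_{n+\beta}$. Suppose that it is at most 3. The forms $l_n\wedge l_{n+\beta}$ span $\Lambda^2V^*$, since $\Lambda^2w$ is injective. So $g=6$, and the span has a basis of three of these quadrics, with six independent factors. Up to scalars, they are its only members of rank 2. This is impossible, since there are more than three Steiner pairs. Thus the $B(x)$ have a common factor $u$. ∎

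For distinct even $a,b$, define
$$\Omega_{ab}(x,y)=\big(w_{a+b}(x),w_{a+b}(y)\big)_{ab}.$$
By (1) this is a symmetric bilinear form on $V$, and $\Omega_{ba}=-\Omega_{ab}$. It depends only on the system. We write $\Omega_{ab}(x)$ for the linear form $\Omega_{ab}(x,\cdot)$.

**Definition.** A system satisfying (Q) is *nondegenerate* if it satisfies (N1) and

(N2) for distinct even $a,b,c$, every non-trivial linear combination of $\Omega_{ab}$ and $\Omega_{ac}$ has rank at least 5.

**2.4. General curves are nondegenerate.**

**Lemma 2.4.1.** *Let $Y=\theta+\xi+\cdots$ be a formal solution of (A) on a vector space of any dimension. Assume that all $\theta_a$ are non-zero, that $\xi$ is injective, and that its coordinates $l_n$ are pairwise independent. Then $w_\beta$ is injective for $\beta\ne0$.*

*Proof.* Suppose $w_\beta(x)=0$. In degree 1, (A) gives $\theta_al_{a+\beta}(x)=0$ whenever $a+\beta$ is odd. By (2), $l_n(x)l_{n+\beta}=l_{n+\beta}(x)l_n$ for every Steiner pair. So all $l_n(x)$ vanish. ∎

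**Proposition 2.4.2.** *For $g\ge6$, the theta gradients of a general Jacobian, and of a general ppav, form a nondegenerate system.*

*Proof.* The conditions are open, so we may treat Jacobians. A general curve is theta-generic, and Lemma 2.4.1 gives (N1). The even-even coordinates of (A) in degree 2 give
$$\Omega_{ab}(x,y)=\theta_a\theta_b\,\partial_x\partial_y\log(Y_a/Y_b)(0).$$

The modular group has two orbits on ordered triples of distinct even characteristics, distinguished by $e(a+b+c)$ (see [I]). The moduli space of curves with level 2 structure is irreducible. So it is enough to verify (N2) for one triple of each orbit at one limit of Jacobians.

Take $\tau$ diagonal and general. Take the triple whose components are $(00,01,10)$ in every elliptic factor, or else $(00,01,01)$ in the first factor and $(00,01,10)$ in the others. These represent both orbits. The forms $\Omega_{ab}$ and $\Omega_{ac}$ are diagonal. Up to the factors $\theta_a\theta_b$ and $\theta_a\theta_c$, their entries are differences of values of $\wp$ at distinct half-periods, hence non-zero. The $g$ ratios of corresponding entries are distinct. So every non-trivial combination has rank at least $g-1\ge5$. ∎

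## 3. Recovering the theta constants

In this section $g\ge6$, and the system is a nondegenerate solution of (Q).

**3.1. The basic identity.** Fix $\gamma\ne0$ and let $I_\gamma$ be the set of even $a$ with $a+\gamma$ odd. For $a\in I_\gamma$ define linear forms
$$\lambda_a=l_{a+\gamma},\qquad Z_a(x)=\big(u_\gamma,w_\gamma(x)\big)_{a,\,a+\gamma}.$$
The $Z_a$ are the coordinates of $u_\gamma\wedge w_\gamma(x)$, all its other coordinates being zero. Therefore they span $V^*$.

**Lemma 3.1.1.** *There are linear maps $\alpha_a:V\to\Lambda^2V^*$, for $a\in I_\gamma$, such that for $a\ne b$*
$$\lambda_a\wedge\lambda_b\wedge\Omega_{ab}(x)=Z_a\wedge\alpha_b(x)+Z_b\wedge\alpha_a(x).\tag3$$

*Proof.* Let $T=\{\xi(x_1),\dots,\xi(x_4)\}$. By (2), its component at any $\beta\ne0$ is
$$\big(v_{12}\wedge u-\tfrac12w_1\wedge w_2\big)\otimes\big(v_{34}\wedge u-\tfrac12w_3\wedge w_4\big).$$
Here $u=u_\beta$, $w_i=w_\beta(x_i)$, and $v_{ij}=v_\beta(x_i,x_j)$ is the polarization of $v_\beta$.

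Put $n=a+\gamma$ and $n'=b+\gamma$. By Lemma 2.2.1, the coordinate $(a,b,n,n')$ of $hT$ at $(x_1,x_2,x_3,x_4)$ equals its coordinate $(a,n,b,n')$ at $(x_1,x_3,x_2,x_4)$. We alternate both coordinates in $x_2,x_3,x_4$. This kills all terms containing $v_{34}$.

The first coordinate is computed with $\beta=a+b$. By parity, only $(w_1\wedge w_2)\otimes(w_3\wedge w_4)$ contributes. Since $\Omega_{ab}$ is symmetric, the surviving terms are $(w_3,w_1)_{ab}(w_2,w_4)_{nn'}$ and the one with $3,4$ exchanged, with opposite signs. By (2), $(w_2,w_4)_{nn'}=l_n(x_4)l_{n'}(x_2)-l_n(x_2)l_{n'}(x_4)$. We obtain a non-zero absolute constant times $\lambda_a\wedge\lambda_b\wedge\Omega_{ab}(x_1)$.

The second coordinate is computed with $\beta=\gamma$. Now only $(v_{12}\wedge u)\otimes(w_3\wedge w_4)$ contributes. Using (1), we obtain a non-zero absolute constant times the alternation of
$$(v_{12},w_3)_{bn'}\,Z_a(x_4)+(v_{12},w_3)_{an}\,Z_b(x_4).$$
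So we can take for $\alpha_a(x_1)$ a fixed multiple of the alternation of $(v_{12},w_3)_{an}$ in $x_2,x_3$. ∎

**Lemma 3.1.2.** *There are non-zero numbers $t_a=t_a^\gamma$ with $Z_a=t_a\lambda_a$. For distinct $a,b,c\in I_\gamma$ and all $x$,*
$$t_a\Omega_{bc}(x)+t_b\Omega_{ca}(x)+t_c\Omega_{ab}(x)\in\operatorname{span}(\lambda_a,\lambda_b,\lambda_c).\tag4$$

*Proof.* Multiply (3) by $Z_c$ and sum over the cyclic permutations of $a,b,c$. The right sides cancel, so
$$\sum_{\rm cyclic}Z_a\wedge\lambda_b\wedge\lambda_c\wedge\Omega_{bc}(x)=0 .$$
Multiplying by $\lambda_a$ leaves $\lambda_a\wedge Z_a\wedge\lambda_b\wedge\lambda_c\wedge\Omega_{bc}(x)=0$ for all $x$. As $\Omega_{bc}$ has rank at least 5,
$$\lambda_a\wedge Z_a\wedge\lambda_b\wedge\lambda_c=0\qquad\text{for all }b,c\in I_\gamma .$$

The $\lambda_b$ span a space of dimension at least $g-1$. Indeed, choose $\beta$ with $\langle\beta,\gamma\rangle=1$. Each Steiner pair of $\beta$ has one member in $I_\gamma+\gamma$. So $C_\beta$ vanishes on the common kernel of the $\lambda_b$, and that kernel has dimension at most 1. It follows that $\lambda_a\wedge Z_a=0$, that is, $Z_a=t_a\lambda_a$.

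Next multiply (3) by $\lambda_b$. This gives $Z_a\wedge\lambda_b\wedge\alpha_b(x)=0$ for $a\ne b$, and the same holds trivially for $a=b$. Since the $Z_a$ span $V^*$, the 3-form $\lambda_b\wedge\alpha_b(x)$ vanishes. Write $\alpha_b(x)=\lambda_b\wedge\mu_b(x)$. Then (3) says
$$\Omega_{ab}(x)\equiv t_a\mu_b(x)-t_b\mu_a(x)\pmod{\lambda_a,\lambda_b},$$
and (4) follows.

If $t_a=0$, then $t_b\Omega_{ca}+t_c\Omega_{ab}$ has rank at most 3. By (N2) we get $t_b=t_c=0$ for all $b,c$. This is impossible, because the $Z_b$ span $V^*$. ∎

**3.2. Varying $\gamma$.**

**Proposition 3.2.1.** *The system satisfies (L).*

*Proof.* First let $\gamma,\gamma'$ be distinct and orthogonal, and write $t=t^\gamma$, $t'=t^{\gamma'}$. We claim that $t$ and $t'$ are proportional on $J=I_\gamma\cap I_{\gamma'}$. This set has at least three elements, by 1.2. Let $a\in J$. Then $b=a+\gamma+\gamma'$ also lies in $J$. Take any third element $c\in J$.

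The two relations (4), for $\gamma$ and $\gamma'$, involve only the four forms $l_{a+\gamma}$, $l_{a+\gamma'}$, $l_{c+\gamma}$, $l_{c+\gamma'}$. Eliminating $\Omega_{bc}$, we find that
$$(t'_at_b-t_at'_b)\,\Omega_{ca}+(t'_at_c-t_at'_c)\,\Omega_{ab}$$
has rank at most 4. By (N2) both coefficients vanish, which proves the claim.

Now let $a,b\in I_\gamma\cap I_{\gamma'}$ with $\gamma,\gamma'$ arbitrary. By 1.2 there is $\gamma''$, orthogonal to $a+b$, $\gamma$ and $\gamma'$, with $a+\gamma''$ odd. Then $a,b\in I_{\gamma''}$, so the claim shows that $t_a^\gamma/t_b^\gamma$ does not depend on $\gamma$. Again by 1.2, any three even characteristics lie in a common $I_\gamma$. These ratios are therefore of the form $\theta_a/\theta_b$, for some $\theta\in W^+$ with all $\theta_a\ne0$.

Consequently $[\theta,\xi(x)]_\gamma$ is a constant multiple of $u_\gamma\wedge w_\gamma(x)$. Adding its image under $1\otimes\iota$, we see that $[\theta,\xi(x)]_\gamma+[\xi(x),\theta]_\gamma$ is a multiple of $w_\gamma(x)\otimes u_\gamma$. The component at $0$ vanishes by parity. ∎

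## 4. Formal theta functions

In Sections 4 and 5 we assume only that $g\ge3$ and that the system satisfies (L).

**4.1. The first order.**

**Lemma 4.1.1.** *For every $\beta$ we have $[\theta,\theta]_\beta=u_\beta\otimes u_\beta$, for a generator $u_\beta\ne0$ of $U_\beta$.*

*Proof.* Write $\xi=\xi(x)$. By (L) we have $[\xi,\theta]_\beta+[\theta,\xi]_\beta=w\otimes u$ with $u\in U_\beta$ and $w\in H^-_\beta$. Transposing gives
$$[\xi,\theta]_\beta-[\theta,\xi]_\beta=u\otimes w.\tag5$$
Both $w\otimes u\otimes w\otimes u$ and $u\otimes w\otimes u\otimes w$ are $h$-invariant. Adding them, we see that $\{\xi,\theta,\xi,\theta\}+\{\theta,\xi,\theta,\xi\}$ is $h$-invariant. By Lemma 2.2.1, so is $\{\xi,\xi,\theta,\theta\}+\{\theta,\theta,\xi,\xi\}$.

Put $B=B_\beta(x)$ and $M=[\theta,\theta]_\beta\in\operatorname{Sym}^2H^+_\beta$. Note that $M\ne0$. Viewing both as linear maps $H_\beta^*\to H_\beta$, the invariance reads
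$$Bf\wedge Mf'+Mf\wedge Bf'=0\qquad(f,f'\in H_\beta^*).$$
If $Mf$ and $Mf'$ are independent, then $Bf$ lies in their span.

If $M$ had rank 2, all $B_\beta(x)$ would lie in the line $\Lambda^2\operatorname{Im}M$, which is false. If $M$ had rank at least 3, then $Bf\in\mathbb C\,Mf$ for general $f$. So $B$ would be a multiple of $M$, hence both skew and symmetric, and all $B_\beta(x)$ would vanish. Thus $M=u_\beta\otimes u_\beta$. Taking $f'\in\ker M$ shows that $B(\ker M)\subset\mathbb Cu_\beta$, that is, $u_\beta\wedge B=0$. ∎

With this normalization of $u_\beta$, define $w_\beta$ by (5). Then $Y=\theta+\xi$ and $\kappa_\beta=u_\beta+w_\beta$ satisfy (A) in degrees $0$ and $1$.

**4.2. The higher orders.**

**Proposition 4.2.1.** *Let $Y=\theta+\xi$ and $\kappa_\beta=u_\beta+w_\beta$ satisfy (A) in degrees $0$ and $1$, on a vector space $V$ of any finite dimension, with all $\theta_a\ne0$. Then they extend to formal power series satisfying (A).*

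*Proof.* Let $j\ge2$. Suppose that $Y$ and $\kappa_\beta$ are polynomials of degree $<j$, with the required parities, satisfying (A) in degrees $<j$. Put $z_1=p+q$ and $z_2=p-q$. Let $D$ be the part of degree $j$ of
$$Y(z_1)\otimes Y(z_2)-\sum_\beta\kappa_\beta(p)\otimes\kappa_\beta(q).$$
We regard $D$ as a function of $(p,q)$ or of $(z_1,z_2)$. By the rules of 2.1,
$$D_{m'm}(z_2,z_1)=D_{mm'}(z_1,z_2),\qquad D_{mm'}(z_1,-z_2)=e(m')D_{mm'}(z_1,z_2).\tag6$$
In particular $D_{mm'}=0$ unless $e(m)e(m')=(-1)^j$. We remove $D$ in three steps.

*Step 1: a cocycle relation.* Put also $z_3=p'+q'$ and $z_4=p'-q'$. Let $h$ act on $V^4$ by $z_i\mapsto z_i-\frac12\sum z_k$, that is, $(p,q,p',q')\mapsto(-p',q,-p,q')$. Set
$$Q(z)=\{Y(z_1),\dots,Y(z_4)\},$$
and let $R$ be the part of degree $j$ of $Q(z)-hQ(hz)$. By Lemma 2.2.1, $R$ is $S_4$-equivariant. The tensor $\kappa_\beta(p)\otimes\kappa_\beta(q)\otimes\kappa_\beta(p')\otimes\kappa_\beta(q')$ is invariant under the simultaneous action of $h$ on values and variables. Hence, in each component,
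$$R(z)=S(z)-hS(hz),\qquad S=D(p,q)\otimes u\otimes u+u\otimes u\otimes D(p',q').\tag7$$

Write $\partial^x_p$ for the derivative with respect to $p$ in the direction $x$, and $\partial^x_i$ for that with respect to $z_i$. By (7), $R$ is killed by $\partial^x_p\partial^y_{p'}$ and by $\partial^x_q\partial^y_{q'}$. So it is killed by half their sum, $\partial_1^x\partial_3^y+\partial_2^x\partial_4^y$, and by all permutations of this operator. Thus
$$\partial_1^x\partial_2^yR=-\partial_3^x\partial_4^yR=\partial_2^x\partial_1^yR.$$

Let $\Delta=\Delta^{xy}=\partial^x_p\partial^y_qD$. We obtain
$$\Delta\otimes u\otimes u=\partial_p^x\partial_q^yR=(\partial_1^x\partial_1^y-\partial_2^x\partial_2^y)R.\tag8$$
So $\Delta$ is symmetric in $x,y$. By (6), $\Delta_{m'm}(z_2,z_1)=-\Delta_{mm'}(z_1,z_2)$. Now sum (8) over the cyclic permutations of $1,2,3$, and divide by $\theta_{m_4}$. Whenever $m_1+m_2+m_3$ is even, this gives
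$$\Delta_{m_1m_2}(z_1,z_2)\,\theta_{m_3}+\Delta_{m_2m_3}(z_2,z_3)\,\theta_{m_1}+\Delta_{m_3m_1}(z_3,z_1)\,\theta_{m_2}=0,\tag9$$
where $\theta_m=0$ for $m$ odd.

*Step 2: correcting $Y$.* We claim that
$$\Delta=\phi(z_1)\otimes\theta-\theta\otimes\phi(z_2),$$
where $\phi=\phi^{xy}$ is homogeneous of degree $j-2$ and takes values in the $(-1)^j$-eigenspace of $W$. The construction will be linear in $\Delta$, so $\phi^{xy}$ will be bilinear and symmetric in $x,y$.

Let $j$ be odd. If $n+a+b$ is even, (9) gives $\Delta_{na}(z_1,z_2)/\theta_a=\Delta_{nb}(z_1,z_3)/\theta_b$. Now $n+a+c$ is even exactly when $\langle n+a,n+c\rangle=1$. By 1.2, for any $a,b$ there is $c$ with both $n+a+c$ and $n+b+c$ even. So $\Delta_{na}/\theta_a$ depends only on $n$ and $z_1$, as claimed.

Let $j$ be even. Taking $m_1,m_2$ odd and $m_3$ even in (9) gives $\Delta_{nn'}=0$. Put $\delta_{ab}=\Delta_{ab}/\theta_a\theta_b$.

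If $j>2$, then $\delta_{ab}(0,0)=0$. The triples $(a,a,b)$ and $(a,b,b)$ in (9) then give
$$\delta_{ab}(z_1,z_2)=\delta_{aa}(z_1,0)-\delta_{bb}(z_2,0),$$
as claimed.

If $j=2$, then $\delta$ is a constant skew matrix, and we must write it as $\psi_a-\psi_b$. Subtract the matrix $\psi_a-\psi_b$ with $\psi_a$ the mean of the $a$-th row. We may then assume that all row sums vanish, and we must show that $\delta=0$. Let $E_{ab}=(-1)^{\langle a,b\rangle}$, so that $e(a+b+c)=E_{ab}E_{bc}E_{ca}$. By (9),
$$\sum_c(1+E_{ab}E_{bc}E_{ca})(\delta_{ab}+\delta_{bc}+\delta_{ca})=0.$$
With $\delta'_{ab}=E_{ab}\delta_{ab}$ and $k=2^{g-1}(2^{g-1}+1)$, this reads $2k\delta'=E\delta'+\delta'E$. The matrix $E$ is a submatrix of a Hadamard matrix of order $4^g$, so its norm is at most $2^g<k$. Hence $\delta'=0$, and the claim is proved.

Since $\partial^t_p\Delta^{xy}$ is symmetric in $t,x$, the polynomial $\rho=\partial^t\phi^{xy}-\partial^x\phi^{ty}$ satisfies $\rho(z_1)\otimes\theta=\theta\otimes\rho(z_2)$. So it is a constant multiple of $\theta$. It vanishes, by degree if $j\ne3$ and by parity if $j=3$. Therefore $\phi^{xy}=\partial^x\partial^yP$ for a homogeneous polynomial $P$ of degree $j$ with $P(-z)=\iota P(z)$. Replace $Y$ by $Y-P$. Now $\Delta=0$, that is,
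$$D=f(p)+f'(q).$$

*Step 3: correcting $\kappa_\beta$.* By (7), $R$ is now a sum of four functions, each depending on one of $p,q,p',q'$. So $R$ is killed by $\partial_1^x\partial_3^y$, hence by all $\partial_i^x\partial_k^y$ with $i\ne k$. By (8), $\partial_i^x\partial_i^yR$ does not depend on $i$. It follows that
$$\partial^x_{p'}\partial^y_{p'}R=\partial^x_{q'}\partial^y_{q'}R=\partial^x_p\partial^y_pR=\partial^x_q\partial^y_qR.$$
Fix $\beta$. By (7), these four tensors have $u$ as their first, second, third and fourth factor, respectively. Their common value is thus a multiple of $u^{\otimes4}$, which is $h$-invariant. But the last of them is
$$(1-h)\big(\partial^x\partial^yf'(q)\otimes u\otimes u\big),$$
which is anti-invariant. So it vanishes, and $f'(q)\otimes u\otimes u$ is $h$-invariant.

This means that $f'(q)=u\otimes r(q)$ for a polynomial $r$ of degree $j$. By (6), $f(p)=r(p)\otimes u$ and $r(-q)=\iota r(q)$. Replacing $\kappa_\beta$ by $\kappa_\beta+r$ makes (A) hold in degree $j$. ∎

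## 5. The abelian variety

**5.1. Vector fields.** Let $X\subset\mathbb P(W)$ be defined by the quadratic equations
$$Y\otimes Y\ \text{ is admissible}.$$
On the cone over $X$ we can write $[Y,Y]_\beta=\kappa_\beta(Y)\otimes u_\beta$, with $\kappa_\beta$ quadratic in $Y$. By Lemma 4.1.1, $\theta\in X$.

Let $G\cong(\mathbb Z/4)^{2g}$ be the subgroup of $PGL(W)$ generated by the translations of $(\mathbb Z/4)^g$ and by multiplication by its characters. It lifts to the Heisenberg group, which acts irreducibly on $W$ with nondegenerate commutator pairing. The subgroup $2G$ acts diagonally on the coordinates, through the characters of $F$. The quotient $G/2G=F$ permutes the coordinate hyperplanes by translation. For $\sigma\in G$, the map $\sigma\otimes\sigma$ acts only on the variable $s$, that is, on the first factor of $H_\beta\otimes H_\beta$. So $G$ preserves $X$.

**Lemma 5.1.1.** *The fixed points of $\iota$ on $X$ form the orbit $2G\cdot\theta$, of cardinality $4^g$.*

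*Proof.* If $Y\in W^-$ lies over $X$, each $[Y,Y]_\beta$ is skew and of rank at most 1. So $Y=0$.

If $Y\in W^+$, each $[Y,Y]_\beta$ is symmetric, hence a multiple of $[\theta,\theta]_\beta$. Put $\chi(a)=Y_a/\theta_a$. Then $\chi(a)\chi(b)$ depends only on $a+b$. We can normalize $\chi(0)=1$, and then $\chi(a+b)=\chi(a)\chi(b)$ whenever $a+b$ is even. Writing $(\epsilon,\delta)=(\epsilon,0)+(0,\delta)$, we see that $\chi$ is the restriction of a character of $F$. ∎

**Proposition 5.1.2.** *The scheme $X$ is smooth at $\theta$. Its component $X_0$ through $\theta$ is an abelian variety with origin $\theta$ and tangent space $\xi(V)$. The group $G$ acts on $X_0$ as the group of translations by $X_0[4]$.*

*Proof.* The tangent space to the cone over $X$ at $\theta$ consists of the $\eta$ for which $\eta\otimes\theta+\theta\otimes\eta$ is admissible. It is stable under $\iota$. If $\eta$ is even, the component at $\beta=0$ is symmetric, hence a multiple of $[\theta,\theta]_0$, and so $\eta\in\mathbb C\theta$. Thus $T_\theta X$ is a subspace $V'\subset W^-$ containing $\xi(V)$.

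Define $w_\beta$ on $V'$ by (5), and apply Proposition 4.2.1 to $V'$. We get a formal solution $Y(z)$ of (A). Setting $q=0$ shows that it lies on $X$. Let $X_0$ be its Zariski closure, an irreducible subvariety of $X$ through $\theta$.

For $x\in V'$ put
$$\Phi_x(Y)=\sum_\beta\kappa_\beta(Y)\otimes w_\beta(x)\in W\otimes W.$$
This is quadratic in $Y$. Differentiating (A) at $q=0$ gives
$$\Phi_x(Y(z))=\partial_xY\otimes Y-Y\otimes\partial_xY.$$
So the identities $\Phi_x(Y)\wedge Y=0$ and $dP_Y\,\lrcorner\,\Phi_x(Y)=0$, for $P$ a homogeneous equation of $X_0$, hold along $Y(z)$. Being polynomial, they hold on $X_0$. They say that $\Phi_x$ defines a regular vector field on $X_0$.

For $x\ne0$ this field vanishes nowhere. Indeed, $w_\beta(x)\ne0$ for all $\beta\ne0$, by Lemma 2.4.1. At a zero we would have $[Y,Y]_\beta=0$ for all $\beta\ne0$, so $Y$ would have a single non-zero coordinate. For such a vector $[Y,Y]_0$ has rank $2^g$, so $Y\notin X$.

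It follows that $\dim X_0\ge\dim V'$. Hence equality holds, $X$ is smooth at $\theta$, and $X_0$ is its component there. Vector fields preserve the singular locus, and ours are everywhere independent, so the singular locus of $X_0$ is empty. A projective manifold with trivial tangent bundle is an abelian variety [W]. The series $Y(z)$ integrates the invariant vector fields, so it is the formal exponential map at $\theta$. In particular $\iota$ acts on $X_0$ as $-1$.

By Lemma 5.1.1, $X_0$ has at most $4^g$ points of 2-torsion. Therefore $\dim V'=g$, $V'=\xi(V)$, and $X_0[2]=2G\cdot\theta$.

Since $X$ is smooth along $G\cdot\theta$, an element of $G$ preserves $X_0$ as soon as it sends $\theta$ into $X_0$. So $2G$ preserves $X_0$. The formula for $\Phi_x$ is $G$-equivariant, so the stabilizer of $X_0$ acts on it by translations. For $\sigma\in G$, the map $\sigma\iota\sigma^{-1}=\sigma^2\iota$ then acts on $X_0$ as $z\mapsto t-z$, and has a fixed point. By Lemma 5.1.1 that point lies in $\sigma\cdot2G\cdot\theta$. Hence $\sigma$ preserves $X_0$. The action is faithful, since $X_0$ spans $\mathbb P(W)$ by irreducibility. So $G=X_0[4]$. ∎

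**5.2. The polarization.** Let $L=\mathcal O_{X_0}(1)$ and $A=X_0/X_0[2]$. The divisor $\{Y_m=0\}$ is invariant under $X_0[2]$, so it descends to an ample symmetric divisor $\Theta_m$ on $A$. Put $\Theta=\Theta_0$. Under the identification $A[2]=G/2G=F$ we have $\Theta_m=\Theta+m$.

**Proposition 5.2.1.** *The divisor $\Theta$ is a principal polarization, $(A,\Theta)$ is theta-generic, and the system belongs to it. Moreover $X=X_0$.*

*Proof.* Identify $X_0\to A$ with multiplication by 2. The Riemann form of $L$ is then four times that of $\Theta$. The commutator pairing of $L$ on $X_0[4]$ is nondegenerate, so the type $(d_1,\dots,d_g)$ of $\Theta$ is odd. Let $\Gamma=\prod\mathbb Z/d_i$.

Consider the two maps from $X_0\times X_0$ to $\mathbb P(W\otimes W)$ given by $Y(p+q)\otimes Y(p-q)$ and by $\sum\kappa_\beta(Y(p))\otimes\kappa_\beta(Y(q))$. They agree formally at the origin, hence as rational maps. Both are given by sections of $L^2\boxtimes L^2$, and the first has no base points. So the two families of sections differ by a constant. If $\vartheta$ is a theta function for $\Theta$, the functions $p\mapsto\vartheta(p+q)\vartheta(p-q)$ therefore span a space of dimension at most $\dim H_0=2^g$.

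After a translation and the usual normalization (see [BL]), we can write
$$\vartheta(z)=\sum_{\nu\in\mathbb Z^g}\varphi(\nu)\exp\pi i(\nu^t\tau\nu+2\nu\cdot z),$$
with $\varphi$ a function on $\Gamma$. The matrix of Fourier coefficients of $\vartheta(p+q)\vartheta(p-q)$ has $2^g$ diagonal blocks, one for each class mod 2. As $|\Gamma|$ is odd, every block has the same rank as the matrix $\big(\varphi(s+d)\varphi(s-d)\big)_{s,d\in\Gamma}$. That rank must be 1. Thus
$$\varphi(\nu)\varphi(\nu')=f(\nu+\nu')\,f'(\nu-\nu')$$
for some functions $f,f'$ on $\Gamma$.

If $\nu,k,k'$ lie in the support of $\varphi$, so does $\nu+\frac12(k-k')$. Hence the support is a coset of a subgroup $\Gamma_0$. For $t\in\Gamma_0$, put $r(\nu)=\varphi(\nu+t)/\varphi(\nu)$ on the support. Then $r(\nu)/r(\nu')$ depends only on $\nu-\nu'$, so $r$ is a constant times a character.

Suppose $\Gamma\ne0$. If $\Gamma_0\ne\Gamma$, then $\varphi$ is an eigenvector of multiplication by a non-trivial character. If $\Gamma_0=\Gamma$, it is an eigenvector of a non-zero translation composed with a character. In both cases $\vartheta$ is an eigenvector of a non-central element of its theta group. So $\Theta$ is invariant under translation by a non-zero point of odd order.

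Lift this point to a point of odd order of $X_0$. It preserves $L$. A lift of it to the theta group of $L$ commutes with the lifts of $G$, the orders being coprime. The section $Y_0$ is an eigenvector of this lift. So all the $Y_m$ are eigenvectors with the same eigenvalue, and the translation is the identity on $X_0\subset\mathbb P(W)$. This is a contradiction. Hence $\Theta$ is principal.

At the origin, $Y_a=\theta_a\ne0$ and $Y_n=l_n+\cdots$. So $\Theta$ contains exactly the odd points of $A[2]$, and is smooth at $n$ with tangent hyperplane $l_n=0$.

Finally, the $H_\beta$ are irreducible representations of the Heisenberg group, on which $2G$ acts by distinct characters. So the tensors $Y\otimes Y$ with $Y\in X_0$ span $\bigoplus H_\beta\otimes u_\beta$. Hence every quadric containing $X_0$ contains $X$. Since $h^0(L)=4^g$, the embedding of $X_0$ is by the complete linear system of the fourth power of an ample line bundle. Such an embedding is cut out by quadrics ([M2], Theorem 10). So $X=X_0$. ∎

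## 6. Characterizing theta-hyperplanes

**6.1. Abelian varieties.** We can now assemble the proof of the Main Theorem.

**Theorem 6.1.1.** *Let $g\ge6$. A nondegenerate system satisfying (Q) belongs to a theta-generic ppav $(A,\Theta)$, and $A$ is isomorphic to the intersection of quadrics*
$$X=\{Y\in\mathbb P(W):\ Y\otimes Y\text{ is admissible}\}.$$
*The gradients of the odd theta functions of any ppav satisfy (Q). They form a nondegenerate system for a general ppav and for a general Jacobian.*

*Proof.* By Proposition 3.2.1 the system satisfies (L). Propositions 5.1.2 and 5.2.1 give the first assertion, since $X/X[2]\cong X$. The rest is formula (2) and Proposition 2.4.2. ∎

**6.2. Curves.** We use the following result ([G], Theorem 1 and Proposition 1). Let $K$ be the vector of second order theta functions of an indecomposable ppav $(A,\Theta)$. Then $(A,\Theta)$ is a Jacobian if and only if
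$$K(P)=c\,K(0)+\partial_x\partial_yK(0)\tag{10}$$
for some $P\in A\setminus\{0\}$, vectors $x,y$ and constant $c$. For a Jacobian, one may take for $P$ the difference of two general points of the curve.

**Theorem 6.2.1.** *Let $g\ge3$, and let $T$ be a set of $N_g$ distinct hyperplanes of $\mathbb P^{g-1}$ with no common point.*

(a) *$T$ is the set of theta-hyperplanes of a theta-generic ppav if and only if it underlies a system satisfying (L).*

(b) *$T$ is the set of theta-hyperplanes of a theta-generic canonical curve if and only if it underlies a system satisfying (L) and (J).*

*For $g\ge6$, every nondegenerate solution of (Q) satisfies (L).*

*Proof.* Theta gradients satisfy (L), by (A) in degree 1 and by (2). Proposition 5.2.1 gives the converse, which proves (a). The last assertion is Proposition 3.2.1.

If the system consists of the theta gradients of a ppav, then $X$ is the image of the theta functions of 2.1, so Section 5 gives back that ppav. To prove (b), it is therefore enough to show that, under (L), the ppav $(A,\Theta)$ of Section 5 is a Jacobian exactly when (J) holds. Note that it is indecomposable, since the theta divisor of a product is singular at some 2-torsion point.

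Lift the map $V\to X$ to an entire map $Y(z)$ with $Y(0)=\theta$, taking for $Y_0(z)$ a multiple of the classical even theta function of $\Theta$. Then $dY(0)=\xi$. The $Y_m(z)^2$ are second order theta functions. So the components of $K(z)=\kappa_0(Y(z))$ are second order theta functions, and they form a basis because $H_0$ is irreducible. We have $K(0)=u_0$.

The skew part of $[Y(z),Y(z)]_0$ is $K(z)\wedge K(0)$, and its coordinates are the $Y_n(z)^2$. Taking second derivatives at $0$, we see that $\frac12\partial_x\partial_yK(0)\wedge K(0)$ has coordinates $l_n(x)l_n(y)$.

By Proposition 5.2.1, every non-zero $Y$ with $Y\otimes Y$ admissible is a multiple of some $Y(P)$. So, after rescaling $x$, the equations in (J) are equivalent to (10). The inequality in (J) forces $P\ne0$ in $A$, and then $(A,\Theta)$ is a Jacobian.

Conversely, for a Jacobian take $P=p-q$ with $p,q$ general points of the curve. Then $Y_n(P)\ne0$ for all odd $n$, because $l_n$ does not vanish on the canonical curve. So (J) holds. The curve is theta-generic, by Riemann's singularity theorem, and $T$ is its set of theta-hyperplanes. ∎
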